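\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\im}{{\mathbf i}}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
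\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\title[Malcev and Selberg theorems for real algebraic sets]{The theorems of Malcev and Selberg for real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finitely generated groups of automorphisms of a real algebraic set of dimension at most two are residually finite and virtually torsion-free. Both properties fail in every higher dimension.
\end{abstract}

\maketitle

\begin{quote}\small
\textit{MSC 2020:} 14E07, 14P05, 20E26
\par\medskip\noindent
\textit{Keywords:} real algebraic surface, birational diffeomorphism, Cremona group, residual finiteness, reduction modulo $p$
\end{quote}

\section{Introduction}
\subsection{On finitely generated groups of algebraic transformations}
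Two classical theorems, due to Malcev (1940) and Selberg (1960), provide a finitely generated subgroup $\Gamma$ of $\operatorname{GL}(n,\C)$ with many subgroups of finite index. The group $\Gamma$ is \emph{residually finite}: the intersection of these subgroups is trivial. It is also \emph{virtually torsion-free}: one of them contains no non-trivial element of finite order. Bass and Lubotzky \cite{BL} extended both theorems to the automorphism group of any complex algebraic variety.

Their result does not cover the automorphisms of real algebraic geometry. Recall that a map between real algebraic sets is \emph{regular} if its coordinates are quotients of polynomials whose denominators have no zero on the source \cite{BCR}. We write $\Aut(V)$ for the group of regular bijections of a real algebraic set $V$ having a regular inverse. For instance,
$$
(x,y)\mapsto \Bigl(y,\frac{x}{1+y^2}\Bigr)
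$$
belongs to $\Aut(\R^2)$, but it is only a birational map of $\C^2$. Similarly, if $X$ is a smooth variety over $\R$, we write $\Aut(X(\R))$ for the group of \emph{birational diffeomorphisms} of $X$. These are the elements of $\Bir_\R(X)$ which are defined, as well as their inverses, at each real point.

We are thus in the setting of a question of Cantat, who asked whether finitely generated groups of birational transformations are residually finite (see \cite{Can11} and the introduction of \cite{Cor}). The same can be asked of Selberg's theorem. Cornulier \cite{Cor} proved a weaker property, namely that these groups are sofic. Cantat and Xie \cite{CX} extended the method of Bass and Lubotzky to groups of birational maps which have property $(\tau^\infty)$. In both works the difficulty is that, after reduction to a finite field, the maps are undefined at some of the rational points.

For the automorphisms of real algebraic geometry, we answer both questions in all dimensions. Our first result concerns surfaces, and needs no hypothesis on the group other than finite generation.

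\begin{thm}\label{ThmSurfaces}
Let $X$ be a smooth real surface, not necessarily projective, and let $\Gamma\subset\Aut(X(\R))$ be a finitely generated subgroup. For infinitely many primes $p$, the group $\Gamma$ has a subgroup of finite index which is torsion-free and residually a finite $p$-group. In particular, $\Gamma$ is residually finite and virtually torsion-free.
\end{thm}

This applies to the birational diffeomorphisms of the affine plane, the projective plane, the sphere and the torus. These form large subgroups of the plane Cremona group: by a theorem of Koll\'ar and Mangolte \cite{KM}, $\Aut(X(\R))$ is dense in $\Diff(X(\R))$ for every smooth projective rational real surface $X$. Singular and reducible sets can also be allowed.

\begin{thm}\label{ThmSets}
Let $V$ be a real algebraic set of dimension at most $2$. Every finitely generated subgroup of $\Aut(V)$ is residually finite and virtually torsion-free.
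\end{thm}

In contrast with the theorem of Bass and Lubotzky, the bound on the dimension cannot be removed, even for compact smooth rational varieties.

\begin{thm}\label{ThmHigher}
Let $n\ge 3$. Each of the groups $\Aut(\R^n)$ and $\Aut(\p^1(\R)^n)$ contains a finitely generated subgroup $\Gamma$ having an element of order $2$ which lies in all subgroups of finite index of $\Gamma$. In particular, $\Gamma$ is neither residually finite nor virtually torsion-free.
\end{thm}

The proof of Theorem~\ref{ThmSurfaces} rests on a fact which is particular to surfaces: on a suitable model, the locus where a birational diffeomorphism is undefined consists of pairs of distinct conjugate curves and points. We establish this in Section~\ref{SecInd}. Such a locus has no rational point modulo suitable primes $p\equiv 3\pmod 4$, and this makes the $p$-adic method of \cite{BL,CX} available. Theorems~\ref{ThmSurfaces} and~\ref{ThmSets} are proved in Section~\ref{SecReduction}, and Theorem~\ref{ThmHigher} in Section~\ref{SecHigher}. Section~\ref{SecOther} contains two consequences. We do not decide Cantat's question for the whole plane Cremona group.

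\medskip

Throughout, varieties are quasi-projective and geometrically integral. The complex conjugate of a subset $Z$ of $X_\C$ is denoted by $\bar Z$; the bar never denotes a closure.

\section{Indeterminacy of birational diffeomorphisms}\label{SecInd}

Let $X$ be a smooth real variety. For $g\in \Bir_\R(X)$, we denote by $\Ind(g)\subset X$ the closed set where $g$ is not defined as a map \emph{with values in $X$}. If $X$ is a projective surface this set is finite, but in general it can contain divisors.

\begin{dfn}
A closed subset $Z$ of a real variety is \emph{split} if $Z(\R)=\emptyset$ and no irreducible component of $Z_\C$ is equal to its conjugate.
\end{dfn}

\begin{example}\label{ExaInd}
Each of the following maps is a birational diffeomorphism.
\begin{enumerate}
\item The map $(x,y)\mapsto (y,x/(1+y^2))$ of $\A^2$ is undefined along the two lines $y=\pm\im$. This set is split, and it has no point over $\F_p$ when $p\equiv 3\pmod 4$.
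\item The map $(x,y,z)\mapsto (x,y,z/(1+x^2+y^2))$ of $\A^3$ is undefined along the quadric $1+x^2+y^2=0$. This set is not split, and it has points over every finite field.
\item Let $X$ be the complement in $\p^2$ of a smooth conic without real points. A real projectivity which does not preserve the conic is undefined on $X$ along an open subset of another smooth conic. This set is not split.
\end{enumerate}
\end{example}

The third example is only due to a poor choice of model, which we first correct.

\begin{lem}\label{LemModel}
Let $X_0$ be a smooth real surface. There exist a smooth projective real surface $Y$ and a closed subset $D\subset Y$, in which the real points are Zariski dense, such that $X=Y\setminus D$ contains $X_0$ as an open subset and $X(\R)=X_0(\R)$. In particular, $\Aut(X(\R))=\Aut(X_0(\R))$.
\end{lem}
\begin{proof}
Take a smooth projective compactification $Y$ of $X_0$, and let $D$ be the Zariski closure of $Y(\R)\setminus X_0(\R)$, which may be empty. Then $D\subset Y\setminus X_0$, so $D(\R)=Y(\R)\setminus X_0(\R)$.
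\end{proof}

\begin{lem}\label{LemContracted}
Let $Y$ be a smooth projective real surface and let $C\subset Y$ be a geometrically irreducible real curve. If $C$ is contracted by some $g\in \Bir_\R(Y)$, then $C(\R)$ is infinite.
\end{lem}
\begin{proof}
There is a birational morphism $\pi\colon S\to Y$, composed of blow-ups of real points and of pairs of conjugate non-real points, such that $\eta=g^{-1}\pi$ is a morphism. The strict transform $C'$ of $C$ by $\eta$ is birational to $C$ over $\R$, and is contracted by $\pi=g\eta$. It is therefore the strict transform of an exceptional curve of one of the blow-ups. The two curves lying over a pair of non-real points are exchanged by conjugation, so $C'$ comes from a real point. Hence $C$ is birational to $\p^1$ over $\R$.
\end{proof}

\begin{prop}\label{PropSplit}
Let $X=Y\setminus D$ be as in Lemma~$\ref{LemModel}$. For every $g\in\Aut(X(\R))$, the set $\Ind(g)$ is split.
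\end{prop}
\begin{proof}
By definition $\Ind(g)$ has no real point, so none of its isolated points is equal to its conjugate. Suppose that it contains a geometrically irreducible real curve, and let $C$ be the closure of this curve in $Y$. The set $C(\R)$ lies in $C\cap D$, and is thus finite.

As a map from $Y$ to $Y$, the map $g$ is defined at the generic point of $C$, and it sends this point into $D$. By Lemma~\ref{LemContracted}, it does not contract $C$. It induces therefore a real birational map from $C$ to a one-dimensional component of $D$. Such a component has infinitely many real points, hence so has $C$, a contradiction.
\end{proof}

The following description of split sets has the advantage of surviving reduction modulo $p$.

\begin{lem}\label{LemPieces}
Let $Z$ be a split closed subset of a real surface $X$. There exist closed subsets $E,W\subset X_\C$ such that
\begin{equation}\label{EqPieces}
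Z_\C=E\cup \bar E,\qquad E\cap\bar E=W\cup\bar W,\qquad W\cap\bar W=\emptyset.
\end{equation}
\end{lem}
\begin{proof}
The components of $Z_\C$ are curves and points, and they come in conjugate pairs. Let $E$ be the union of one component from each pair. Then $E\cap \bar E$ is finite, stable under conjugation, and has no real point. Let $W$ consist of one point from each of its conjugate pairs.
\end{proof}

\section{Finitely generated subgroups of $\Aut(X(\R))$}\label{SecReduction}

We need two lemmas before reducing modulo $p$. The first is a real version of the embedding lemma of Lech \cite{Lech}, in which we prescribe the class of $p$ modulo $4$.

\begin{lem}\label{LemEmbedding}
Let $A\subset\R$ be a finitely generated subring. For infinitely many primes $p\equiv 3\pmod 4$, there is an injective ring homomorphism $A\to\Z_p$.
\end{lem}
\begin{proof}
Choose $t_1,\dots,t_d\in A$ forming a transcendence basis of the fraction field of $A$ over $\Q$. After inverting a non-zero element of $A$, we can assume that $A$ is \'etale over $\Z[t_1,\dots,t_d]$.

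A presentation of $A$ is a finite system of polynomial equations over $\Z$ which has a real solution. By the Tarski--Seidenberg principle \cite{BCR}, it has a solution in real algebraic numbers. We obtain a homomorphism $A\to \mathcal{O}_F[1/m]$, where $F\subset \R$ is a number field and $m\ge 1$ is an integer.

Let $N\subset\C$ be the Galois closure of $F(\im)$ over $\Q$. By the Chebotarev density theorem, there are infinitely many unramified primes $\mathfrak{P}$ of $N$ whose Frobenius element is the complex conjugation. Take one which lies over a prime $p$ not dividing $2m$. Since conjugation moves $\im$, we have $p\equiv 3\pmod 4$. Since it fixes $F$, the prime of $F$ below $\mathfrak{P}$ has residue field $\F_p$. This gives a homomorphism $A\to\F_p$.

Each residue class of $\Z_p$ is uncountable, so the images of the $t_j$ in $\F_p$ have lifts $\tau_j\in\Z_p$ which are algebraically independent over $\Q$. As $A$ is \'etale over $\Z[t_1,\dots,t_d]$, Hensel's lemma lifts $A\to \F_p$ to a homomorphism $A\to\Z_p$ sending $t_j$ to $\tau_j$. Its kernel meets $\Z[t_1,\dots,t_d]$ trivially. Since $A$ is a domain which is algebraic over this subring, the kernel is zero.
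\end{proof}

The second lemma is the non-linear form of Minkowski's argument, as used in \cite{BL,CX}. We include the proof for completeness.

\begin{lem}\label{LemMinkowski}
Let $p$ be an odd prime, let $O=\Z_p[[u,v]]$ and let $\m=(p,u,v)$. The group $G$ of automorphisms of the $\Z_p$-algebra $O$ which act trivially on $O/\m^2$ is torsion-free and residually a finite $p$-group.
\end{lem}
\begin{proof}
The group $G$ acts trivially on each $\m^j/\m^{j+1}$. Its image in the automorphism group of the finite abelian $p$-group $O/\m^j$ is thus a $p$-group. As $\bigcap_j \m^j=0$, the second assertion follows.

Let $T=\Z_p\langle U,V\rangle$ be the $p$-adic completion of $\Z_p[U,V]$. We embed $O$ in $T$ by $u\mapsto pU$, $v\mapsto pV$, so that $\m^2\subset p^2T$. Each $g\in G$ extends uniquely to a continuous endomorphism $\tilde g$ of the algebra $T$, given by $U\mapsto g(u)/p$ and $V\mapsto g(v)/p$, and $\tilde g$ is the identity modulo $p$. If $g\ne 1$, we can thus write $\tilde g=1+p^m\Delta$, where $m\ge 1$ and where $\Delta\colon T\to T$ is a $\Z_p$-linear map which is non-zero modulo $p$. For each prime $\ell\ne p$, the binomial formula gives
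$$
\tilde g^{\,\ell}\equiv 1+\ell p^m\Delta \pmod{p^{m+1}},\qquad
\tilde g^{\,p}\equiv 1+p^{m+1}\Delta \pmod{p^{m+2}},
$$
the second congruence using that $p$ is odd. Hence $G$ has no element of prime order.
\end{proof}

\begin{prop}\label{PropReduction}
Let $X$ be a smooth real surface and let $S\subset\Bir_\R(X)$ be a finite set such that $\Ind(s)$ is split for each $s\in S$. There exist a finitely generated subring $A\subset\R$, a smooth quasi-projective $A$-scheme $\cX$ with geometrically integral fibres, and closed subschemes $\cZ_s\subset \cX$, such that the following hold:
\begin{enumerate}
\item We have $\cX_\R=X$, and each $s\in S$ is induced by an $A$-morphism $\cX\setminus \cZ_s\to\cX$.
\item For each prime $p\equiv 3\pmod 4$ and each homomorphism $A\to\F_p$, the sets $\cZ_s(\F_p)$ are empty.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{LemPieces} to each $Z_s=\Ind(s)$, to obtain closed sets $E_s,W_s$. The field $\R$ is the union of its finitely generated subrings $A$, and $\C$ is the union of the rings $A[\im]$. By the usual limit arguments \cite[\S\S 8, 9 and 17.7]{EGA}, for $A$ large enough there are $\cX$ and $\cZ_s$ as in the statement which satisfy (1), together with closed subschemes $\cE_s,\cW_s$ of $\cX_{A[\im]}$ for which the set-theoretic relations \eqref{EqPieces} still hold:
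$$
(\cZ_s)_{A[\im]}=\cE_s\cup\bar\cE_s,\qquad \cE_s\cap\bar\cE_s=\cW_s\cup\bar\cW_s,\qquad \cW_s\cap\bar\cW_s=\emptyset.
$$

Let $A\to\F_p$ be as in (2). Since $-1$ is not a square in $\F_p$, we have $A[\im]\otimes_A\F_p=\F_{p^2}$, and conjugation induces the Frobenius automorphism of this field. A point of $\cX(\F_p)$ is fixed by Frobenius, so it lies on a closed subscheme of $\cX_{A[\im]}$ if and only if it lies on the conjugate subscheme. A point of $\cZ_s(\F_p)$ would therefore lie on both $\cE_s$ and $\bar\cE_s$, and then on both $\cW_s$ and $\bar\cW_s$, which is impossible.
\end{proof}

When $S=S^{-1}$, the reductions of the elements of $S$ are thus birational maps which permute the rational points of a surface over a finite field. Maps of this kind were studied by Cantat in \cite{Can09}.

\begin{proof}[Proof of Theorem~$\ref{ThmSurfaces}$]
Let $S=S^{-1}$ be a finite generating set of $\Gamma$. By Lemma~\ref{LemModel} and Proposition~\ref{PropSplit}, we can assume that $\Ind(s)$ is split for each $s\in S$. We take $A$ and $\cX$ as in Proposition~\ref{PropReduction}, and denote by $k$ the fraction field of $A$. Then $\Gamma\subset \Bir(\cX_k)$.

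The fibres of $\cX$ are geometrically integral surfaces in a bounded family. By the Lang--Weil estimates \cite{LW}, there is an integer $p_0$ such that $\cX(\F_p)\neq\emptyset$ for every prime $p\ge p_0$ and every homomorphism $A\to\F_p$. By Lemma~\ref{LemEmbedding}, there are infinitely many primes $p\ge p_0$ with $p\equiv 3\pmod 4$ for which $A$ embeds in $\Z_p$. We fix such an embedding and write $\cX'=\cX_{\Z_p}$. This scheme is integral, and smooth of relative dimension $2$ over $\Z_p$. Since $k$ embeds in $\Q_p$, the group $\Gamma$ acts faithfully on $\cX'$ by birational maps over $\Z_p$.

By Proposition~\ref{PropReduction}, each $s\in S$ is a morphism on an open subset of $\cX'$ which contains the finite set $\cX(\F_p)$, and it sends this set into itself. By composition, the same holds for every element of $\Gamma$. The value of a rational map of $\cX'$ at a point where it is defined does not depend on how the map is written, so $\Gamma$ acts on $\cX(\F_p)$.

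Choose $x\in \cX(\F_p)$. Its stabiliser $\Gamma_0$ has finite index in $\Gamma$, and acts on the local ring of $\cX'$ at $x$ by $g\mapsto (g^{-1})^*$. This action is faithful, because the fraction field of the local ring is the function field of $\cX'$. Hence $\Gamma_0$ acts faithfully on the completion, which is isomorphic to $O=\Z_p[[u,v]]$ by smoothness. The kernel of the action of $\Gamma_0$ on the finite ring $O/\m^2$ has finite index in $\Gamma$. By Lemma~\ref{LemMinkowski}, it is torsion-free and residually a finite $p$-group.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmSets}$]
Both properties pass to subgroups, to finite products, and to overgroups of finite index. A finitely generated subgroup of $\Aut(V)$ has a subgroup of finite index which preserves each irreducible component $V_j$ of $V$. This subgroup is finitely generated, and embeds in the product of its images in the groups $\Aut(V_j)$. We can thus assume that $V$ is irreducible, of dimension $1$ or $2$.

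Let $X$ be the smooth locus of the affine real variety defined by the ideal of $V$. Then $X(\R)$ is the set of points of $V$ whose local ring is regular. It is Zariski dense in $V$ and invariant under $\Aut(V)$, so $\Aut(V)$ embeds in $\Aut(X(\R))$. We apply Theorem~\ref{ThmSurfaces} to $X$ if it is a surface, and to $X\times\p^1$ if it is a curve.
\end{proof}

\section{Subgroups of $\Aut(\R^3)$ and $\Aut(\p^1(\R)^3)$}\label{SecHigher}

We now exploit the phenomenon of Example~\ref{ExaInd}(2). Our groups are built from triangular maps, whose coefficients are the transforms of a few functions under a group acting on the first coordinates; groups of this shape are also used in \cite{Cor}. The aim is to make these functions generate a ring without finite quotients. We start with two sets of data, each consisting of a surface $B$, three positive regular functions $u_1,u_2,u_3$ on $B$, and a finitely generated group $\Lambda\subset\Aut(B)$.

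\begin{example}\label{ExaPlane}
Let $B=\R^2$, and
$$
u_1=1+x^2,\qquad u_2=1+x+x^2,\qquad u_3=1+(1+x^2)(1+y^2).
$$
The group $\Lambda$ is generated by the exchange $(x,y)\mapsto(y,x)$ and by the three maps which fix $x$ and send $y$ to $y+1$, to $u_1y$ and to $u_2y$.
\end{example}

\begin{example}\label{ExaTorus}
Let $B=\p^1(\R)^2$, with affine coordinates $x,y$. The functions $a(t)=1/(1+t^2)$ and $b(t)=t/(1+t^2)$ are regular on $\p^1(\R)$, and we put
$$
u_1=1+a(x),\qquad u_2=1+b(x),\qquad u_3=1+a(x)a(y).
$$
The group $\Lambda$ is generated by the exchange and by the four maps which fix $x$ and send $y$ to $y+1$, to $u_1y$, to $u_2y$ and to $-1/y$.
\end{example}

In both cases, we denote by $U$ the multiplicative group generated by the functions $u_j\circ\lambda$, with $j\in\{1,2,3\}$ and $\lambda\in\Lambda$, and by $R$ the additive group generated by $U$. Then $R$ is a $\Lambda$-invariant ring of regular functions on $B$, in which the elements of $U$ are invertible. Conjugating $y\mapsto y+1$ by the two multiplications and composing the results, we see that $\Lambda$ contains the map $(x,y)\mapsto (x,y+c)$ for every $c\in\Z[u_1,u_2]$.

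\begin{lem}\label{LemFinite}
Let $K$ be a finite field of characteristic $p$, and let $\Omega\subset K^2$ be a non-empty set. Suppose that for each $(\xi,\eta)\in\Omega$, the set $\Omega$ contains $(\eta,\xi)$ and all the points $(\xi,\eta+c)$ with $c\in\F_p(\xi)$. Then there is a point $(\xi,\eta)\in\Omega$ such that
$$
1+\eta^2=0\qquad\text{or}\qquad 1+(1+\xi^2)(1+\eta^2)=0.
$$
\end{lem}
\begin{proof}
Choose $(\xi_0,\eta_0)\in\Omega$ such that the degree $d$ of $\xi_0$ over $\F_p$ is maximal, and put $F=\F_p(\xi_0)$ and $q=p^d$. An element of $K\setminus F$ of degree at most $d$ has degree less than $d$, so there are at most $p+\dots+p^{d-1}<q$ such elements. If $\eta_0$ were not in $F$, one of the $q$ elements of $\eta_0+F$ would thus have degree larger than $d$. After an exchange, this contradicts the choice of $d$. Hence $\eta_0\in F$.

It follows that $\Omega$ contains $(\xi_0,\xi)$, and then $(\xi,\xi_0)$, for all $\xi\in F$. Consequently, $\Omega$ contains every point $(\xi,\eta)\in F^2$ such that $\F_p(\xi)=F$. If $-1$ is a square in $F$, we take $\xi=\xi_0$ and $\eta^2=-1$.

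Otherwise, $p$ and $d$ are odd. The equation
$$
\zeta^2=-(\xi^2+1)(\xi^2+2)
$$
then defines a smooth affine curve of genus $1$ over $F$, whose two points at infinity are not rational. By Hasse's theorem it has at least $(\sqrt q-1)^2$ points over $F$, which give at least $\frac12(\sqrt q-1)^2>0$ values of $\xi$. If $d=1$, each of these values generates $F$. If $d\ge 3$, then $q\ge 27$, and the number of elements of $F$ lying in a proper subfield is at most
$$
\sum_{1\le e\le d/3}p^e\le \tfrac32\, q^{1/3}<\tfrac12(\sqrt q-1)^2.
$$
In both cases we find a solution $(\xi,\zeta)$ with $\F_p(\xi)=F$. Put $\eta=\zeta/(1+\xi^2)$. Then $(\xi,\eta)\in\Omega$ and $1+\eta^2=-1/(1+\xi^2)$.
\end{proof}

\begin{prop}\label{PropRing}
In Examples~$\ref{ExaPlane}$ and~$\ref{ExaTorus}$, the ring $R$ has no proper ideal of finite index.
\end{prop}
\begin{proof}
Otherwise, there is a finite field $K$, of characteristic $p$ say, such that the set $\Theta$ of unital ring homomorphisms $R\to K$ is not empty. For $\theta\in\Theta$ and $\lambda\in\Lambda$, the map $\theta_\lambda\colon r\mapsto\theta(r\circ\lambda)$ belongs to $\Theta$ again.

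$(a)$ In Example~\ref{ExaPlane}, we have $x=u_2-u_1$, so $\Z[u_1,u_2]=\Z[x]$ and $x,y\in R$. The set $\Omega=\{(\theta(x),\theta(y))\mid\theta\in\Theta\}$ therefore satisfies the hypothesis of Lemma~\ref{LemFinite}. Hence some $\theta\in\Theta$ vanishes on $1+y^2$ or on $u_3$. This is impossible, as both are invertible in $R$.

$(b)$ In Example~\ref{ExaTorus}, we have $\Z[u_1,u_2]=\Z[a(x),b(x)]$, and $R$ also contains $a(y)$ and $b(y)$. Consider the matrix
$$
P(t)=\begin{pmatrix}1-a(t)&b(t)\\ b(t)&a(t)\end{pmatrix}
$$
of the orthogonal projection of $\R^2$ onto the line $(t:1)$. It is symmetric, of trace $1$ and determinant $0$. For $\theta\in\Theta$, the matrices $\theta(P(x))$ and $\theta(P(y))$ have thus rank one, and their images are points $\xi_\theta,\eta_\theta\in\p^1(K)=K\cup\{\infty\}$. If $\xi=\xi_\theta$ lies in $K$, then $\theta(P(x))$ is a multiple of $\left(\begin{smallmatrix}\xi^2&\xi\\ \xi&1\end{smallmatrix}\right)$, by symmetry. Taking the trace, we find
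\begin{equation}\label{EqValues}
1+\xi^2\ne 0,\qquad \theta(a(x))=\frac{1}{1+\xi^2},\qquad \theta(b(x))=\frac{\xi}{1+\xi^2}.
\end{equation}
In particular $\theta(\Z[u_1,u_2])=\F_p(\xi)$, since a subring of $K$ is a field. The formulas \eqref{EqValues} also hold for $y$ and $\eta_\theta$.

Suppose that $\lambda\in\Lambda$ fixes $x$ and acts on $y$ by a matrix $M\in\SL(2,\Z[u_1,u_2])$. We have the following identity of matrices with entries in $R$:
$$
MP(y)M^{t}=\tr\bigl(MP(y)M^{t}\bigr)\cdot \bigl(P(y)\circ\lambda\bigr).
$$
After applying $\theta$, the left-hand side has rank one, with image $\theta(M)\eta_\theta$. The pair attached to $\theta_\lambda$ is therefore $(\xi_\theta,\theta(M)\eta_\theta)$.

Let $\Omega$ be the set of pairs $(\xi_\theta,\eta_\theta)$ which lie in $K^2$. Using the exchange and the map $y\mapsto -1/y$, we see that $\Omega$ is not empty. Using the exchange and the translations, we see that it satisfies the hypothesis of Lemma~\ref{LemFinite}. The first alternative of the lemma is excluded by \eqref{EqValues}. The second one gives $\theta(u_3)=0$ for some $\theta\in\Theta$, which is again impossible.
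\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmHigher}$]
Letting the groups act trivially on the additional factors, we can assume that $n=3$. We view $\R^3$ as $B\times\R$ with $B$ as in Example~\ref{ExaPlane}, and $\p^1(\R)^3$ as $B\times\p^1(\R)$ with $B$ as in Example~\ref{ExaTorus}. The group $\Lambda$ acts on the first factor. For $u\in U$ and $r\in R$, we have the automorphisms
$$
m_u\colon (x,y,z)\mapsto (x,y,uz),\qquad t_r\colon (x,y,z)\mapsto (x,y,z+r).
$$
We define $s(x,y,z)=(x,-z,y)$ in the case of $\R^3$, and $s(x,y,z)=(x,y,-1/z)$ in the case of $\p^1(\R)^3$. Let $\Gamma$ be the finitely generated group
$$
\Gamma=\langle \Lambda,\ m_{u_1},\ m_{u_2},\ m_{u_3},\ t_1,\ s\rangle .
$$
We have $\lambda^{-1}m_u\lambda=m_{u\circ\lambda}$ for $\lambda\in\Lambda$, and $m_ut_rm_u^{-1}=t_{ur}$. Hence $\Gamma$ contains all the $m_u$ and all the $t_r$.

Let $\rho$ be a homomorphism from $\Gamma$ to a finite group. The set $\{r\in R\mid \rho(t_r)=1\}$ is an additive subgroup of finite index of $R$. It is stable under multiplication by $U$, so it is an ideal. By Proposition~\ref{PropRing}, we get $\rho(t_r)=1$ for all $r\in R$.

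In the case of $\R^3$, the maps $t_y$ and $st_ys^{-1}$ generate the group $\SL(2,\Z)$ acting linearly on $(y,z)$. In the case of $\p^1(\R)^3$, the maps $t_1$ and $st_1s^{-1}$ generate the group $\PSL(2,\Z)$ acting on $z$. In both cases this group contains $s$, so $\rho(s)=1$. Thus $s$ lies in every subgroup of finite index of $\Gamma$. The required element of order $2$ is $s^2$ in the first case and $s$ in the second.
\end{proof}

\section{Further consequences}\label{SecOther}

\subsection*{Surfaces without real points}
If $X(\R)$ is empty, then $\Aut(X(\R))=\Bir_\R(X)$. The proof of Theorem~\ref{ThmSurfaces} does not use a real point, so in this case it answers Cantat's question for the whole birational group.

\begin{cor}
Let $X$ be a smooth real surface without real points. Every finitely generated subgroup of $\Bir_\R(X)$ is residually finite and virtually torsion-free.
\end{cor}

This applies to the quadric $w^2+x^2+y^2+z^2=0$ in $\p^3$, whose birational group is a twisted real form of the complex plane Cremona group. Our argument does not extend to $\Bir_\R(\p^2)$, because a real base-point remains rational in each of the reductions that we use.

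\subsection*{Algebraic and differentiable actions}
Although $\Aut(X(\R))$ is dense in $\Diff(X(\R))$ when $X$ is a smooth projective rational surface \cite{KM}, the two groups have quite different finitely generated subgroups. A residually finite simple group is finite, so Theorem~\ref{ThmSets} gives the following.

\begin{cor}
Every action of an infinite finitely generated simple group on a real algebraic set of dimension at most $2$, by regular automorphisms, is trivial.
\end{cor}

For instance, Thompson's group $T$ is infinite, finitely generated and simple. By a theorem of Ghys and Sergiescu \cite{GS}, it acts faithfully by $\mathcal{C}^\infty$-diffeomorphisms on the circle, hence on the torus. It has no non-trivial action on $\p^1(\R)^2$ by birational diffeomorphisms.

\begin{thebibliography}{Can11}

\bibitem[BL83]{BL}
H.~Bass and A.~Lubotzky, \emph{Automorphisms of groups and of schemes of finite type}, Israel J. Math. \textbf{44} (1983), 1--22.

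\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) \textbf{36}, Springer, Berlin, 1998.

\bibitem[Can09]{Can09}
S.~Cantat, \emph{Birational permutations}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 1289--1294.

\bibitem[Can11]{Can11}
S.~Cantat, \emph{Sur les groupes de transformations birationnelles des surfaces}, Ann. of Math. (2) \textbf{174} (2011), 299--340.

\bibitem[CX18]{CX}
S.~Cantat and J.~Xie, \emph{Algebraic actions of discrete groups: the $p$-adic method}, Acta Math. \textbf{220} (2018), 239--295.

\bibitem[Cor13]{Cor}
Y.~Cornulier, \emph{Sofic profile and computability of Cremona groups}, Michigan Math. J. \textbf{62} (2013), 823--841.

\bibitem[GS87]{GS}
\'E.~Ghys and V.~Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. \textbf{62} (1987), 185--239.

\bibitem[EGA]{EGA}
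A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28} (1966) and \textbf{32} (1967).

\bibitem[KM09]{KM}
J.~Koll\'ar and F.~Mangolte, \emph{Cremona transformations and diffeomorphisms of surfaces}, Adv. Math. \textbf{222} (2009), 44--61.

\bibitem[LW54]{LW}
S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Lec53]{Lech}
C.~Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\end{thebibliography}

\end{document}
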